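# The complete amplitude equation for the conserved-Hopf bifurcation – derivation, justification and consequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the amplitude equation for the conserved-Hopf instability of a general parity-symmetric system of two conservation laws in one dimension. Quadratic nonlinearities and density-dependent mobilities are admitted. Compared with the equation of Greve and Thiele, it contains mean-field couplings to the momentum and the energy of the waves, as well as one-to-three resonances. We prove that it approximates the full dynamics on the slow time scale, and that its hyperbolic traveling waves persist with their stability. One quadratic polynomial then decides whether waves with arbitrarily many wavelengths can be stable. For the nonreciprocal Cahn-Hilliard model with generic mean densities they cannot, so the suppression of coarsening is not universal. Finally, we show that an open set of systems has chaotic solutions arbitrarily close to a supercritical onset.

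**Two conserved densities that interact nonreciprocally can start to oscillate on large scales. The known reduced description of this onset relies on an extra symmetry and omits some resonances. Here both restrictions are removed and the reduction is proved. The additional terms change which waves are stable, and they can produce chaos.**

## I. Introduction

Near the onset of an instability, many systems share one amplitude equation [1]. For the large-scale oscillatory instability with two conservation laws, the conserved-Hopf instability [2], the frequencies scale as $\varepsilon^2$ and the growth rates as $\varepsilon^4$, where $\varepsilon$ is a typical unstable wavenumber. The standard example is the nonreciprocal Cahn-Hilliard (NRCH) model [3].

Greve and Thiele [4] used this separation of time scales to derive a nonlocal amplitude equation, which they tested numerically. Their formal derivation assumes constant mobilities and field inversion symmetry. It also discards the resonances in which three waves combine into one. The contribution of quadratic terms is only outlined. They find a band of stable traveling waves, conclude that coarsening is universally suppressed, and ask whether their equation admits chaos.

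The closest later work is by Şengül [5], who treats nonzero mean densities rigorously with the center manifold reduction of Ref. [6]. His analysis covers the two longest waves at their own threshold, for constant mobilities. It does not reach the regime in which several wavelengths compete. Formal multimode equations for particular convection problems go back to Pismen [7] and are reviewed in Ref. [8]. Resonant averaging is established for Ginzburg-Landau equations with large dispersion [9,10]. There, the nonlinearity acts on the slow time scale, whereas our quadratic terms are larger by a factor $1/\varepsilon$ and contain derivatives.

The present work treats the generic case with any number of unstable modes. Section II introduces the model class and the scaling, and section III derives the amplitude equation. Section IV states the error estimate. Sections V and VI deal with traveling waves and chaotic states, and section VII concludes. The longer calculations and proofs are in the appendices.

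## II. Model class, scaling and ansatz

Let $\mathbf u\in\mathbb R^2$ be the deviation of two densities from their means on a periodic domain of length $l$, with

$$\partial_t\mathbf u=\partial_x\mathbf J(\mathbf u,\mathbf u_x,\mathbf u_{xx},\mathbf u_{xxx};\mu).\tag{1}$$

The flux is smooth. Parity symmetry means that it changes sign when $\mathbf u_x$ and $\mathbf u_{xxx}$ both do. Its linear part is $\mathsf D(\mu)\mathbf u_x-\mathsf K(\mu)\mathbf u_{xxx}$. We make two assumptions.

* **(H1)** The eigenvalues of $\mathsf D(\mu)$ are $-\mu\pm i\omega$ with $\omega>0$. A constant $\omega$ is achieved by rescaling time.
* **(H2)** For all $\varsigma\ge0$, the eigenvalues of $\mathsf K(0)+\varsigma\mathsf D(0)$ have positive real part.

The second assumption says that the system is parabolic and that no small-scale instability interferes.

In the complex coordinate $\psi$ along an eigenvector of $\mathsf D(\mu)$, Eq. (1) reads

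$$\begin{aligned}\psi_t={}&(i\omega-\mu)\psi_{xx}-\nu\psi_{xxxx}-\tilde\nu\psi^*_{xxxx}+\partial_x(J_2+J_3+\dots),\\ J_2={}&\partial_x(a\psi^2+b|\psi|^2+c\psi^{*2})+d\,\psi^*\psi_x,\\ J_3={}&\partial_x(f_0\psi^3+f_1\psi^2\psi^*+f_2\psi\psi^{*2}+f_3\psi^{*3})+(h_1\psi+h_2\psi^*)\psi^*\psi_x .\end{aligned}\tag{2}$$

The coefficients are complex, and $\delta:=\operatorname{Re}\nu>0$ by (H2). Models with constant mobilities have $d=h_1=h_2=0$.

We scale

$$\varepsilon=2\pi/l,\qquad \mu=r\varepsilon^2,\qquad X=\varepsilon x,\qquad T=\varepsilon^4t,\qquad \psi=\varepsilon w .$$

Wavenumbers are now nonzero integers, and the unstable modes are those with $\delta k^2<r$. The number $r$ is arbitrary but fixed as $\varepsilon\to0$. With $L=i\omega\partial_X^2$ and $\mathcal Kw=\nu w+\tilde\nu w^*$ we obtain

$$w_T=\varepsilon^{-2}Lw-\mathcal K\partial_X^4w-rw_{XX}+\varepsilon^{-1}Q(w,w)+C(w)+\varepsilon\,\partial_X\mathcal R_\varepsilon[w].\tag{3}$$

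Here $Q(w,w)=\partial_XJ_2(w)$ defines a symmetric real-bilinear map, and $C(w)=\partial_XJ_3(w)$. The Taylor remainder $\mathcal R_\varepsilon$ is a function of $w,\dots,w_{XXX}$ that vanishes at zero and is smooth uniformly in $\varepsilon$.

As in Ref. [4], the leading order is a free Schrödinger evolution on the fast time $\tau=T/\varepsilon^2$:

$$w=w_1+\varepsilon w_2+\dots,\qquad w_1=\sum_{k\ne0}A_k(T)e_k,\qquad e_k=e^{i(kX-\omega k^2\tau)}.$$

## III. Leading order amplitude equation

The next order is $(\partial_\tau-L)w_2=Q(w_1,w_1)$. The products $e_je_k$, $e_je_k^*$ and $e_j^*e_k^*$ miss the dispersion relation by $\omega$ times $2jk$, $2k(k-j)$ and $2(j^2+jk+k^2)$, respectively. The only zero occurs for $e_ke_k^*$, and this term is removed by the outer derivative in $Q$. Hence

$$w_2=B(w_1,w_1):=\frac{i}{2\omega}\sum_{j,k}\big[aP_{jk}A_jA_ke_je_k+S_{jk}A_jA_k^*e_je_k^*+cR_{jk}A_j^*A_k^*e_j^*e_k^*\big].\tag{4}$$

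With $\hat b=b+d$, the symbols are

$$P_{jk}=\frac{(j+k)^2}{jk},\qquad R_{jk}=\frac{(j+k)^2}{j^2+jk+k^2},\qquad S_{jk}=b-\hat b\,\frac jk\ \ (j\ne k),\qquad S_{kk}=0 .$$

By construction, the symmetric map $B$ satisfies

$$2B(w,Lw)-LB(w,w)=Q(w,w).\tag{5}$$

At the following order, solvability requires $A_T=-\nu\partial_X^4A+\bar F(A)$ for $A=\sum A_ke^{ikX}$. Here $\bar F$ consists of the resonant terms of

$$F(w)=-rw_{XX}+C(w)+2Q(w,B(w,w)).\tag{6}$$

Besides the trivial resonances $A_k|A_j|^2$, these involve the triples

$$\mathcal T=\{(j_1,j_2,j_3):\ 1/j_1+1/j_2+1/j_3=0\},$$

for which $(\sum j_i)^2=\sum j_i^2$. The smallest example is $(2,2,-1)$.

The individual contributions to $\bar F$ are complicated rational functions of the wavenumbers, but most of them cancel (appendix A). The result is the amplitude equation

$$\boxed{\begin{aligned}\dot A_k={}&k^2\big(r-\nu k^2-\gamma|A_k|^2\big)A_k-\sum_{j\ne k}\Gamma_{kj}|A_j|^2A_k\\&-\beta k^2\!\!\sum_{\substack{(j_1,j_2,j_3)\in\mathcal T\\ j_1+j_2+j_3=k}}\!\!A_{j_1}A_{j_2}A_{j_3}-\!\!\sum_{\substack{(k,j_1,j_2)\in\mathcal T\\ m=k+j_1+j_2}}\!\!\Lambda_{km}A_mA_{j_1}^*A_{j_2}^* \end{aligned}}\tag{7}$$

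where the sums run over ordered tuples and

$$\Gamma_{kj}=g_0k^2+g_1kj+g_2j^2-\frac{2i|c|^2}{\omega}k^2R_{kj},\qquad \Lambda_{km}=\ell_{-1}\frac{k^3}{m}+\ell_0k^2+\ell_1km+\ell_2m^2 .$$

With $\eta=2a+\hat b^*$, the coefficients are

$$\begin{aligned}\gamma&=f_1+h_1+\tfrac{2i}{\omega}\big[a(b+2d)-\tfrac23|c|^2\big], &\beta&=f_0+\tfrac i\omega\big[a^2-\tfrac13bc^*\big],\\ g_0&=2f_1+h_1+\tfrac{i}{2\omega}\big[6a\hat b-|b|^2\big], &\ell_0&=f_2+\tfrac i{2\omega}\big[c(\eta-2b^*)+b(b+\tfrac d2-a^*)\big],\\ g_1&=h_1+\tfrac i{2\omega}\big[2a(\hat b+2d)+b\hat b^*-db^*\big], &\ell_1&=h_2+\tfrac i{2\omega}\big[\tfrac12b^2+2bd+d^2+a^*(b-d)\big],\\ g_2&=\tfrac{i}{2\omega}d\eta, &\ell_{-1}&=-\tfrac i{2\omega}c\eta,\qquad \ell_2=\tfrac i{4\omega}d\eta^* .\end{aligned}\tag{8}$$

Adding these expressions gives the identity

$$\operatorname{Re}(g_0+g_1+2g_2)=2\operatorname{Re}\gamma .\tag{9}$$

The real part of $\Gamma_{kj}$ is a quadratic form. Each wave is therefore damped or amplified by three mean fields: the intensity $\sum|A_j|^2$, the momentum $\sum j|A_j|^2$ and the energy $\sum j^2|A_j|^2$.

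Up to normalization, the equation of Ref. [4] is the case $\Gamma_{kj}=2\gamma k^2$, $\beta=\Lambda_{km}=0$. The terms it omits are in general of the same order as those it keeps.

## IV. Validity of the approximation

Let $H^s$ be the space of $2\pi$-periodic functions with zero mean and norm $\|w\|_s^2=\sum|k|^{2s}|w_k|^2$. We denote the time-$T$ maps of Eqs. (3) and (7) by $\Phi^T_\varepsilon$ and $\Phi^T_0$, and we set $U(T)=e^{TL/\varepsilon^2}$.

**Theorem 1.** *Assume (H1) and (H2), and fix $r$, $M$ and $T_0$. Let $\mathcal B\subset H^5$ be a set of initial data whose solutions of Eq. (7) satisfy $\|A(T)\|_5\le M$ on $[0,T_0]$. For small $\varepsilon$, Eq. (3) has a solution on $[0,T_0]$ for each initial datum in $\mathcal B$, and the following holds uniformly on $\mathcal B$.*

*(a) $\sup_{T\le T_0}\|w(T)-U(T)A(T)\|_2\le C\varepsilon$. In particular,*

$$\Big|\psi(x,t)-\varepsilon\sum_kA_k(\varepsilon^4t)\,e^{i(\varepsilon kx-\varepsilon^2\omega k^2t)}\Big|\le C\varepsilon^2\qquad\text{for }0\le t\le T_0/\varepsilon^4 .$$

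*(b) For each $T_*>0$, the maps $U(-T)\Phi^T_\varepsilon$ and their first derivatives converge in $H^5$ to those of $\Phi_0^T$, uniformly for $T\in[T_*,T_0]$.*

The proof is in appendix B. Part (b) uses the same norm for data and solution. It can therefore be iterated, which gives the statements for infinite times below.

## V. Traveling waves and their stability

### A. Spectrum and persistence

We consider the supercritical case $\gamma_r:=\operatorname{Re}\gamma>0$. For $r>\delta n^2$, Eq. (7) has the single-mode solution

$$A_n=\sqrt I\,e^{-i\Omega T},\qquad I=(r-\delta n^2)/\gamma_r,\qquad \Omega=\operatorname{Im}(\nu n^4+\gamma n^2I).$$

It represents a traveling wave with $|n|$ wavelengths in the domain. Perturbations of $A_n$ itself have the exponents $0$ (translation) and $-2n^2\gamma_rI$. A mode $k\ne n$ has the exponent

$$\lambda_k=rk^2-\nu k^4-\Gamma_{kn}I,$$

with one exception. The only resonance that contains $A_n$ twice is $(n,n,-n/2)$. For even $n=2j$ it couples $A_{-j}$ and $e^{2i\Omega T}A_{3j}$. The exponents $\lambda_{-j}$ and $\lambda_{3j}$ are then replaced by the eigenvalues of

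$$\begin{pmatrix}\lambda_{-j}&-\Lambda_{-j,3j}I\\-27\beta j^2I&\lambda_{3j}+2i\Omega\end{pmatrix}.\tag{10}$$

We call the wave hyperbolic if only the translation exponent has zero real part.

**Theorem 2.** *For small $\varepsilon$, each hyperbolic wave of Eq. (7) continues to a traveling wave of Eq. (3), which converges to it in $H^5$. This wave is orbitally asymptotically stable if all nontrivial exponents have negative real part. Otherwise it is unstable.*

*Proof.* Choose multiples $T_\varepsilon\to1$ of $2\pi\varepsilon^2/\omega$, so that $U(T_\varepsilon)=1$. By Theorem 1(b), $\Phi_\varepsilon^{T_\varepsilon}\to\Phi^1_0$ in $C^1$ near the wave. These maps commute with translations. Composing them with the translation that restores $w_n>0$ gives local maps of the slice $\{w_n>0\}$.

The limit map has a hyperbolic fixed point, whose multipliers have the moduli $e^{\operatorname{Re}\lambda}$, with $\lambda$ a nontrivial exponent. By the implicit function theorem, there is a locally unique fixed point $w_\varepsilon$ for small $\varepsilon$. It is hyperbolic with the same number of unstable multipliers.

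For small $T$, the point $\Phi^T_\varepsilon w_\varepsilon$, translated back to the slice, is also a fixed point. By uniqueness it equals $w_\varepsilon$, so the solution is a traveling wave. The principle of linearized stability and instability for maps [11] completes the proof. ∎

### B. When is coarsening suppressed?

We introduce

$$\theta=\frac{\operatorname{Re}g_1}{\gamma_r},\qquad\chi=\frac{\operatorname{Re}g_2}{\gamma_r},\qquad p(z)=(1-\theta-2\chi)z^2+\theta z+\chi .$$

With $z=k/n$ and $S=r/(\delta n^2)-1>0$, the identity (9) gives

$$\operatorname{Re}\lambda_k=\delta n^4\big[z^2(1-z^2)-S\,p(z)\big].\tag{11}$$

**Theorem 3.** *The waves of Eq. (7) have the following properties.*

*(a) If $p$ is negative somewhere in $[-1,1]$, there is a number $n_*(\theta,\chi)$ such that all waves with $|n|>n_*$ are unstable for every $r$.*

*(b) If $p>0$ on $[-1,1]$, there is an open interval of values of $S$, independent of $n$, in which all waves with odd $n$ are stable.*

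*(c) Let $\chi=0$ and $\theta\neq0$. A wave with $|n|\ge3$ and $|n|\ge(1-\theta)/|\theta|$ is unstable for every $r$. A wave with odd $n$ and $|n|<(1-\theta)/|\theta|$ is stable for large $r$.*

*Proof.* (a) The polynomial $p$ is negative on a subinterval of $[-1,1]$. For large $|n|$, this subinterval contains a point $k/n\notin\{0,-\frac12,1\}$. That mode does not enter the block (10), and it grows by Eq. (11).

(b) The ratio $p(z)/[z^2(1-z^2)]$ attains a minimum $t_*>0$ on $0<|z|<1$, say at $z_0$. Put $p_t(z)=p(z)-tz^2(1-z^2)$. The quartic $p_{t_*}$ has a double zero at $z_0$ and no cubic term. Therefore

$$p_{t_*}(z)=t_*(z-z_0)^2\big[(z+z_0)^2+e\big]$$

for some real $e$. Since $p_{t_*}(-z_0)\ge0$, we have $e\ge0$. Hence $p_{t_*}/z^4$ has a positive lower bound on $|z|\ge1$.

For $t$ slightly below $t_*$, it follows that $p_t>0$ on $|z|\ge1$. On $[-1,1]$, positivity holds for every $t<t_*$. For $S=1/t$, Eq. (11) then gives $\operatorname{Re}\lambda_k=-\delta n^4Sp_t(z)<0$.

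(c) Equation (11) yields

$$\operatorname{Re}\lambda_k\le k^2\big[\delta(n^2-k^2)-(r-\delta n^2)(1-\theta-|\theta n|)\big],$$

with equality for one of $k=\pm1$. For $|n|\ge3$ these two modes do not enter the block (10). Both claims follow. ∎

In case (a), the wavelength of a stable wave is at least a fixed fraction of the domain size. The polynomial implicit in Ref. [4] is $p=z^2$, which lies exactly on the boundary between cases (a) and (b).

Constant mobilities give $\chi=0$, so any $\theta\neq0$ leads to case (a). Case (b) requires $d\ne0$. It occurs, for instance, for $\theta=0$ and $0<\chi<1$.

### C. The nonreciprocal Cahn-Hilliard model

The model of Ref. [4] is

$$\begin{aligned}\partial_tu_1&=\partial_{xx}\big(-\sigma_1u_1+u_1^3-\partial_{xx}u_1-(\rho+\alpha)u_2\big),\\ \partial_tu_2&=\partial_{xx}\big(-\sigma_2u_2+u_2^3-\kappa\partial_{xx}u_2-(\rho-\alpha)u_1\big),\end{aligned}$$

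with $\kappa>0$, $\alpha>|\rho|$ and mean densities $\bar u_1,\bar u_2$. We define

$$\Delta=\tfrac12(\sigma_2-\sigma_1+3\bar u_1^2-3\bar u_2^2),\qquad \Delta+i\omega=\sqrt{\alpha^2-\rho^2}\,e^{i\varphi},\qquad q^2=\frac{\alpha+\rho}{\alpha-\rho}.$$

Then (H1) means $\omega^2=\alpha^2-\rho^2-\Delta^2>0$, and (H2) means $\Delta(1-\kappa)<2\omega\sqrt\kappa$. The substitution $u_1-\bar u_1=2q\operatorname{Re}(e^{i\varphi}\psi)$, $u_2-\bar u_2=2\operatorname{Re}\psi$ gives $d=h_1=h_2=0$ and

$$a=\frac{3(q\bar u_1e^{2i\varphi}-\bar u_2e^{-i\varphi})}{2i\sin\varphi},\qquad b=\frac{3(q\bar u_1-\bar u_2e^{-i\varphi})}{i\sin\varphi},\qquad \operatorname{Re}f_1=\tfrac32(1+q^2).$$

Inserting these into Eq. (8), we find $\chi=0$ and

$$\gamma_r=\tfrac32(1+q^2)(1+6\Theta),\qquad\theta=\frac{3\Theta}{1+6\Theta},\qquad\Theta=\frac{\Delta\big[(\alpha+\rho)\bar u_1^2-(\alpha-\rho)\bar u_2^2\big]}{\alpha\omega^2}.$$

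The parameter $\Theta$ is the one introduced by Şengül [5]. Restricting Eq. (7) to $k=\pm1$ reproduces his thresholds $\Theta=-1/6$ for traveling waves and $\Theta=-1/4$ for standing waves.

Theorem 3 now covers all other waves. For $\Theta>-1/6$ and $\Theta\neq0$, every wave with

$$|n|\ge\max\Big\{3,\ \frac{1+3\Theta}{3|\Theta|}\Big\}$$

is unstable, however many modes are linearly unstable. The band of stable waves found in Ref. [4] thus relies on the nongeneric condition $\Theta=0$.

The resonances matter even at zero mean densities. Take $\sigma_1=\sigma_2$, for which Ref. [4] obtains its equation with real coefficients. Here $\nu=\delta$ and $\ell_0=3\beta=-\gamma\rho/\alpha$. With $y=r/\delta-4$, the block (10) for $n=2$ is stable exactly when

$$(y-3)(y+5)>(\rho/\alpha)^2y^2 .$$

For $\rho=\alpha/2$, this wave becomes stable at $r/\delta=22/3$, whereas the truncated equation predicts $7$.

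## VI. Chaotic states near onset

The equation of Ref. [4] has no chaotic intensity dynamics, even for complex coefficients. Indeed, its intensities $I_k=|A_k|^2$ obey $\dot I_k=-2k^2I_k\,\partial\mathcal G/\partial I_k$ with

$$\mathcal G=\sum_k(\delta k^2-r)I_k+\gamma_r\Big[\Big(\sum_kI_k\Big)^2-\frac12\sum_kI_k^2\Big].$$

So $\mathcal G$ decreases unless all intensities are constant. The same mechanism was found in Ref. [10] for the Ginzburg-Landau equation. The complete equation behaves differently.

**Theorem 4.** *There is a nonempty open set of coefficients in Eq. (2) and values of $r$, with supercritical traveling and standing waves, for which the following holds. There are constants $0<t_-<t_+$ and a continuous function $O$ of the Fourier coefficients $w_{-1},w_2,w_3$, invariant under translations and under $U(T)$, with this property.*

*For every small $\varepsilon$ and every sequence $(s_i)_{i\ge0}$ of zeros and ones, Eq. (3) has a bounded solution for all $T\ge0$, and there are times $T^{(i)}$ with $T^{(0)}=0$ and $t_-\le T^{(i+1)}-T^{(i)}\le t_+$, such that*

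$$\max_{[T^{(i)},T^{(i+1)}]}O<1\quad\text{if }s_i=0,\qquad\max_{[T^{(i)},T^{(i+1)}]}O>2\quad\text{if }s_i=1 .$$

In other words, the full system realizes every prescribed sequence of quiet phases and bursts, at amplitude $O(\sqrt\mu)$ and for arbitrarily small $\mu$.

The mechanism is the resonance $(2,2,-1)\to3$. For suitable coefficients, the three modes involved reduce to the Shimizu-Morioka system

$$\xi'=\upsilon,\qquad\upsilon'=(1-\zeta)\xi-\lambda_0\upsilon,\qquad\zeta'=-\alpha_0\zeta+|\xi|^2,\tag{12}$$

while all other modes are damped. This system is a known normal form for triply degenerate equilibria [12]. The proof is in appendix C.

## VII. Conclusion

Equation (7) is the leading order amplitude equation for the conserved-Hopf instability of every system (1) that satisfies (H1) and (H2). It contains the equation of Ref. [4] and the long-wave limit of the two-mode normal form of Ref. [5] as special cases. Its restriction to $k=\pm1$ also gives the long-wave coefficients for nonconstant mobilities, a case left open in Ref. [5].

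The additional terms have two qualitative consequences. First, stable waves of short wavelength exist when $p>0$ on $[-1,1]$ and are excluded when $p$ changes sign there. Second, chaos can occur arbitrarily close to a supercritical onset.

The results have limits. The threshold for $\varepsilon$ is not uniform in $r$, and we treat one dimension without additional nonconserved fields. Theorem 3 concerns single-mode waves and does not identify the state that a typical solution reaches. The example in Theorem 4 has small $\gamma_r$ and $d\neq0$, so it is not an NRCH model with constant mobilities. We have also not shown that its chaotic set is attracting.

## Appendix A: Calculation of the coefficients

We insert Eq. (4) into

$$2Q(w_1,w_2)=\partial_X^2\big(2aw_1w_2+bw_1^*w_2+bw_1w_2^*+2cw_1^*w_2^*\big)+d\,\partial_X\big(w_1^*\partial_Xw_2+w_2^*\partial_Xw_1\big)$$

and add $C(w_1)$. A monomial with total wavenumber $k$ then has the coefficient $-kN$. For $A_{j_1}A_{j_2}A_{j_3}^*$, $A_{j_1}A_{j_2}A_{j_3}$ and $A_mA_{j_1}^*A_{j_2}^*$ we find, respectively,

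$$\begin{aligned}N_1&=f_1k+h_1j_1+\tfrac i{2\omega}\big[2akS_{j_2j_3}+a(bk+dj_1+dj_2)P_{j_1j_2}-(bk+dj_1)S^*_{j_3j_2}-2|c|^2kR_{j_1j_2}\big],\\ N_2&=f_0k+\tfrac i{2\omega}\big[2a^2kP_{j_1j_2}-c^*(bk+dj_3)R_{j_1j_2}\big],\\ N_3&=f_2k+h_2m+\tfrac i{2\omega}\big[2ackR_{j_1j_2}+(bk+dm-dj_2)S_{mj_2}-a^*(bk+dm)P_{j_1j_2}-2ckS^*_{j_2m}\big].\end{aligned}$$

Products of three conjugate amplitudes are never resonant, and neither is the linear term with $\tilde\nu$.

**Two-to-two terms.** Resonance means $(j_1-j_3)(j_2-j_3)=0$. The value $N_1(k,k,k)=k\gamma$ gives $\gamma$. For $j\ne k$ we have $\Gamma_{kj}=k[N_1(k,j,j)+N_1(j,k,j)]$, that is,

$$\begin{aligned}\Gamma_{kj}=2f_1k^2+h_1k(k+j)+\frac i{2\omega}\Big[&2ak^2\Big(b-\hat b\frac kj\Big)+2a(\hat bk+dj)\frac{(k+j)^2}j\\&-(bk+dj)(b^*k-\hat b^*j)-4|c|^2k^2R_{kj}\Big].\end{aligned}$$

The terms $k^3/j$ cancel, and collecting powers gives $g_0,g_1,g_2$.

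**Three-to-one terms.** For a triple in $\mathcal T$ with sum $k$ we have $j_1j_2=-j_3(j_1+j_2)$. Hence

$$P_{j_1j_2}=1-k/j_3,\qquad R_{j_1j_2}=1-j_3/k .\tag{A1}$$

We average over permutations, using $\sum1/j_i=0$ and $\sum j_i^2=k^2$. The averages of $P_{j_1j_2}$, $R_{j_1j_2}$ and $j_3R_{j_1j_2}$ are $1$, $2/3$ and $0$. So $N_2$ averages to $k\beta$.

**One-to-three terms.** Resonance means $(k,j_1,j_2)\in\mathcal T$ with sum $m$. By Eq. (A1), $P_{j_1j_2}=1-m/k$ and $R_{j_1j_2}=1-k/m$. Averaging over $j_1\leftrightarrow j_2$ replaces $j_2$ by $(m-k)/2$ and $1/j_2$ by $-1/(2k)$. The bracket in $N_3$ becomes

$$\begin{aligned}&c\eta k\Big(1-\frac km\Big)-2cb^*k+(bk+dm)\Big[b+\frac{\hat bm}{2k}-a^*\Big(1-\frac mk\Big)\Big]\\&\quad-\frac{db(m-k)}2+d\hat bm .\end{aligned}$$

Multiplying by $k$ and collecting powers gives $\ell_{-1},\dots,\ell_2$.

**A check.** If $\phi_t=i\phi_{xx}$, then $\psi=\phi+\zeta|\phi|^2$ obeys a conservation law with $\omega=1$ and

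$$a=c=f_0=0,\qquad d=-b=2i\zeta,\qquad f_1=-h_1=2i|\zeta|^2,\qquad f_2=-h_2=i\zeta^2 .$$

All coefficients in Eq. (8) then vanish, as they must for a linear equation in disguise.

## Appendix B: Proof of Theorem 1

We use a normal form transformation [13], restricted to low frequencies in the spirit of Ref. [14], and then average. Constants may depend on $M$ but not on $\varepsilon$.

### 1. Linear and multilinear estimates

Let $\mathcal L_\varepsilon=\varepsilon^{-2}L-\mathcal K\partial_X^4$. On the $k$th Fourier mode of the two real fields, it acts as $-k^4(\mathsf K+\varsigma\mathsf D)$ with $\varsigma=(\varepsilon k)^{-2}$ and $\mu=0$.

We have $|e^{-t(\mathsf K+\varsigma\mathsf D)}|\le Ce^{-c_0t}$ with $c_0>0$, uniformly in $\varsigma\ge0$. For bounded $\varsigma$ this follows from (H2) and compactness. For large $\varsigma$, the eigenvalues have real part $\delta$ and the eigenvectors approach those of $\mathsf D$.

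Set $\mathcal X^s=C([0,T_1];H^s)\cap L^2(0,T_1;H^{s+2})$. Young's inequality in time, applied to each mode, shows that solutions of $v_T=\mathcal L_\varepsilon v+f$ satisfy

$$\|v\|_{\mathcal X^s}\le C\big(\|v(0)\|_s+\|f\|_{L^2H^{s-2}}\big).\tag{B1}$$

The same estimate holds for the generator $-\nu\partial_X^4$. By interpolation,

$$\|v\|_{L^2H^{s+1}}\le T_1^{1/4}\|v\|_{\mathcal X^s}.\tag{B2}$$

We say that a multilinear Fourier multiplier $G$ has order $m$ if its symbol is bounded by $C\max|j_i|^m$. Young's inequality for convolutions then gives, for $s\ge0$,

$$\|G(v_1,\dots,v_n)\|_s\le C\sum_i\|v_i\|_{s+m}\prod_{i'\ne i}\|v_{i'}\|_1 .\tag{B3}$$

The map $B$ has order 1, the maps $Q$ and $C$ have order 2, and $F$ and $\bar F$ have order at most 3.

### 2. Removal of the quadratic term

Let $\Pi$ be the projection onto $|k|\le\varepsilon^{-2/3}$. We put

$$w=v+y,\qquad y=\varepsilon\Pi B(v,v),\qquad G=2\varepsilon\Pi B(v,\cdot).$$

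For bounded $\|v\|_5$ and $s\ge1$, Eq. (B3) gives

$$\|y\|_s\le C\min\{\varepsilon^{1/3}\|v\|_s,\ \varepsilon\|v\|_{s+1}\},\qquad\|G\|_{H^3\to H^3}\le C\varepsilon^{1/3},\qquad\|G\|_{H^3\to H^2}\le C\varepsilon .$$

On bounded subsets of $H^5$, the map $v\mapsto w$ is $O(\varepsilon^{1/3})$-close to the identity in $C^2$, and hence invertible.

By Eq. (5), Eq. (3) becomes $(1+G)(v_T-\varepsilon^{-2}Lv)=H$. Here $H=-\mathcal K\partial_X^4v+F(v)+H_1$ and

$$\begin{aligned}H_1={}&\varepsilon^{-1}(1-\Pi)Q(v,v)-2Q\big(v,(1-\Pi)B(v,v)\big)+\varepsilon^{-1}Q(y,y)\\&-\mathcal K\partial_X^4y-ry_{XX}+C(w)-C(v)+\varepsilon\partial_X\mathcal R_\varepsilon[w].\end{aligned}$$

Therefore

$$v_T=\mathcal L_\varepsilon v+F(v)+E(v),\qquad E=H_1-G(1+G)^{-1}H .\tag{B4}$$

We claim that, for bounded $\|v\|_5$,

$$\|E(v)\|_3\le C\varepsilon^{1/3}\|v\|_7,\qquad\|E(v)\|_2\le C\varepsilon\|v\|_7 .\tag{B5}$$

The projection $1-\Pi$ gains a factor $\varepsilon^{2/3}$ per derivative. The $H^s$ norms of the first two terms of $H_1$ are thus bounded by $C\varepsilon^{-1+2(5-s)/3}\|v\|_7$ and $C\varepsilon^{2(4-s)/3}\|v\|_7$ for $s=2,3$. The terms containing $y$ or $G$ are covered by the bounds above, together with $\|H\|_3\le C\|v\|_7$. Finally, $\|\mathcal R_\varepsilon[w]\|_4\le C\|w\|_7$ by Moser's composition estimate, because $\|w\|_{C^3}$ is bounded. This proves (B5).

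The same estimates apply to the first two derivatives of $E$, with exactly one factor measured in $H^7$ and the others in $H^5$. So $E:\mathcal X^5\to L^2H^3$ is $O(\varepsilon^{1/3})$ in $C^2$ on bounded sets.

### 3. Local solutions

By Eqs. (B2) and (B3), the map $F:\mathcal X^5\to L^2H^3$ is $O(T_1^{1/4})$ in $C^2$ on bounded sets. By Eq. (B1), the Duhamel map of Eq. (B4) is then a contraction on a ball of $\mathcal X^5$. This holds for $\|v(0)\|_5\le M+1$, small $\varepsilon$, and a time $T_1$ independent of $\varepsilon$.

The solution depends on $v(0)$ with uniformly bounded first and second derivatives. The same argument applies to Eq. (7), whose solutions also depend continuously on its coefficients.

### 4. Averaging

Since $\bar F$ commutes with $U$, the function $V=U(T)A$ solves

$$V_T=\mathcal L_\varepsilon V+F(V)-G_0(V),\qquad G_0(V)=F(V)-\bar F(V)-\tilde\nu\partial_X^4V^* .$$

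Every term of $G_0$ misses the dispersion relation by a nonzero integer multiple of $\omega$. Dividing the symbols by these mismatches gives a map $Z$ with

$$Z'(V)LV-LZ(V)=G_0(V).$$

It has order at most 3, because the mismatch of the linear term is $2\omega k^2$. The function $\tilde V=V+\varepsilon^2Z(V)$ satisfies

$$\tilde V_T=\mathcal L_\varepsilon\tilde V+F(V)+\varepsilon^2\big[\mathcal K\partial_X^4Z(V)+Z'(V)\big(\bar F(V)-\nu\partial_X^4V\big)\big].$$

The bracket has order at most 7, so it is bounded in $L^2H^0$. Moreover, $Z(V)$ is bounded in $\mathcal X^2$.

We apply Eq. (B1) with $s=2$ to $v-\tilde V$. Using Eqs. (B2), (B5) and $\|F(v)-F(V)\|_0\le C\|v-V\|_3$, we get

$$\|v-V\|_{\mathcal X^2}\le C\big(\|v(0)-V(0)\|_2+\varepsilon\big)+CT_1^{1/4}\|v-V\|_{\mathcal X^2}.$$

After reducing $T_1$, the last term is absorbed. Initially $\|v(0)-V(0)\|_2=O(\varepsilon)$, so the error in $H^2$ is $O(\varepsilon)$ on $[0,T_1]$.

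### 5. Recovery of regularity and continuation

Let $T\in[T_*,T_1]$. In Duhamel's formula for $v(T)$, the free term is bounded in $H^6$ by parabolic smoothing. The contribution of $F$ is bounded in $H^6$ by Eq. (B1), since $F(v)$ is bounded in $L^2H^4$. The contribution of $E$ is $O(\varepsilon^{1/3})$ in $H^5$. Likewise, $V(T)$ is bounded in $H^6$.

Interpolation between $H^2$ and $H^6$ now gives

$$\|v(T)-V(T)\|_5\le C\varepsilon^{1/12}.$$

In particular $\|v(T_1/2)\|_5\le M+1$. We may therefore restart at multiples of $T_1/2$ and reach $T_0$ in finitely many steps. Together with the bounds on $y$, this proves (a) and the convergence of the maps in (b).

The argument also applies on a uniform neighborhood of $\mathcal B$, where both maps have bounded second derivatives. By Taylor's formula, the first derivatives of their difference are at most $C(\varepsilon^{1/12}/\varrho+\varrho)$ for every small $\varrho>0$. This completes (b).

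Finally, $A$ is bounded in $H^6$ and $A_T$ in $H^2$ for $T\ge T_*$. The same two interpolations show that $\Phi^T_0$ and its derivative are continuous in $T>0$, as used in Theorem 2. ∎

## Appendix C: Proof of Theorem 4

We use the following published result. Capiński, Turaev and Zgliczyński [15, Theorem 3] proved, with computer assistance, that the real system (12) has a Lorenz attractor of Afraimovich-Bykov-Shilnikov type for some $\alpha_0,\lambda_0>0$. Such an attractor contains transitive hyperbolic sets that are suspensions of finite Markov chains with positive entropy [16; see 15, Theorem 1]. In particular, it contains a saddle periodic orbit with a transverse homoclinic orbit. Both avoid the invariant $\zeta$-axis.

### 1. Choice of coefficients

We take

$$\omega=\nu=d=1,\qquad \tilde\nu=c=0,\qquad b=-1,\qquad a=-5i .$$

Then (H2) holds, and Eq. (8) gives $g_2=5$, $\ell_{-1}=0$ and $2\gamma=g_0+g_1+2g_2$. The values of $\gamma,g_1,\beta,\ell_0,\ell_1$ can be prescribed freely through $f_1,h_1,f_0,f_2,h_2$.

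For a small $h>0$ we choose them real, with

$$\gamma=\alpha_0h/8,\qquad r=4+\gamma,\qquad g_1=-3+e,\qquad\Lambda_{-1,3}=-16,\qquad\Lambda_{2,3}=10 .$$

The numbers $e=O(h)$ and $\beta$ are fixed below. Traveling and standing waves are supercritical, because $\gamma>0$ and $\Gamma_{k,-k}=(1+O(h))k^2$.

The wave $n=2$ has $I=1$ and

$$\lambda_k=-k^4+11k^2+6k-20-\gamma k^2+e(k^2-2k).$$

At $h=0$ this gives $\lambda_{-1}=-16$, $\lambda_3=16$, and $\lambda_k\le-4$ for all $k\notin\{-1,2,3\}$.

Consider a triple in $\mathcal T$ together with its sum. If two of these four numbers lie in $\{-1,2,3\}$, then the triple is a permutation of $(2,2,-1)$. To see this, note that $-j_1j_2/(j_1+j_2)$ is an integer for $j_1,j_2\in\{-1,2,3\}$ only for the pairs $(2,2)$ and $(2,-1)$. Also, $9=4+4+1$ is the only way to write $1$, $4$ or $9$ as a sum of three nonzero squares.

The span $\mathcal V$ of the modes $-1,2,3$ is therefore invariant. Along orbits in $\mathcal V$, the linearization in the remaining modes $A_\perp$ is diagonal.

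### 2. Reduction to the Shimizu-Morioka system

On $\mathcal V$ we write $A_2=\sqrt Ie^{i\phi}$, $A_{-1}=x$ and $A_3=Ye^{2i\phi}$, where $I$ now varies. Then $\dot\phi=-20\operatorname{Im}(Yx^*)$ and

$$\begin{pmatrix}\dot x\\\dot Y\end{pmatrix}=\mathsf M(I)\begin{pmatrix}x\\Y\end{pmatrix}+O(|x|^3+|Y|^3),$$

$$\dot I=-8\gamma I(I-1)-2I\big[\Gamma_{2,-1}|x|^2+\Gamma_{2,3}|Y|^2+20\operatorname{Re}(Yx^*)\big],$$

with

$$\mathsf M(I)=\begin{pmatrix}\lambda_{-1}-\Gamma_{-1,2}(I-1)&16I\\-27\beta I&\lambda_3-\Gamma_{3,2}(I-1)\end{pmatrix}.$$

Up to $O(h)$, the four couplings are $\Gamma_{-1,2}=19$, $\Gamma_{3,2}=-61$, $\Gamma_{2,-1}=-17$ and $\Gamma_{2,3}=-1$.

We fix $e$ and $\beta$ by the conditions

$$\operatorname{tr}\mathsf M(1)=6e-10\gamma=-\lambda_0h,\qquad\det\mathsf M(1)=-h^2 .$$

Then $27\beta=16+O(h)$ and $\partial_I\det\mathsf M(1)=-768+O(h)$.

Put $v=\mathsf M_{11}x+\mathsf M_{12}Y$. By the Cayley-Hamilton theorem,

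$$\dot x=v,\qquad \dot v=(\operatorname{tr}\mathsf M)v-(\det\mathsf M)x,$$

up to cubic terms and terms of size $|\dot I|(|x|+|Y|)$. We now scale

$$x=\frac{h^{3/2}\xi}{\sqrt{3072}},\qquad v=\frac{h^{5/2}\upsilon}{\sqrt{3072}},\qquad I=1-\frac{h^2\zeta}{768},$$

and use $hT$ as the new time. The omitted terms are of size $h^{9/2}$, while the retained terms in $\dot v$ are of size $h^{7/2}$. Moreover $Y=x+O(h^{5/2})$, so that

$$\dot I=-\alpha_0h(I-1)-4|x|^2+O(h^4).$$

We obtain Eq. (12) with complex $\xi,\upsilon$, up to an error that is $O(h)$ in $C^1$ on bounded sets.

The system commutes with a common phase rotation of $\xi$ and $\upsilon$. Away from $\xi=\upsilon=0$, it descends to a smooth flow for

$$\pi=\big(|\xi|^2-|\upsilon|^2,\ 2\xi^*\upsilon,\ \zeta\big)\in\mathbb R^4 .$$

As a function of $w$, the map $\pi$ is invariant under translations and under $U(T)$.

In the limit $h\to0$, the coordinate $W=\operatorname{Im}(\xi^*\upsilon)$ obeys $W'=-\lambda_0W$. The flow on $W=0$ is doubly covered by the real system (12). Hence the flow of $\pi$ has a hyperbolic periodic orbit $\mathcal O$ with one unstable multiplier, and a transverse homoclinic orbit to it.

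Both orbits persist for small $h$. We fix such an $h$, small enough that the modes $A_\perp$ decay at a rate of at least 3 near these orbits.

### 3. Persistence in the full system

The Smale-Birkhoff construction [17] provides, in a chart near $\mathcal O$, a box $\mathsf B=[-1,1]\times\mathsf E$. Here $\mathsf E$ is a closed ball that accounts for the two stable directions and the flow direction.

It also provides disjoint compact sets $\mathsf B_0,\mathsf B_1\subset\mathsf B$ with a continuous return time $t\in[t_-,t_+]$ to a cross-section through the middle of $\mathsf B$. The return map $\mathcal P$ has three properties.

1. It maps $\mathsf B_0\cup\mathsf B_1$ into $[-2,2]\times\operatorname{int}\mathsf E$.
2. Every path in $\mathsf B$ joining the faces $\{\pm1\}\times\mathsf E$ contains, for each $s\in\{0,1\}$, a subpath in $\mathsf B_s$ whose end points are mapped to the first coordinates $-2$ and $2$.
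3. For some $\varrho_0>0$, orbits from $\mathsf B_0$ stay within $\varrho_0/2$ of $\mathcal O$ until they return. Orbits from $\mathsf B_1$ follow the homoclinic loop and reach a distance above $3\varrho_0$.

We define

$$\mathcal N=\{w\in H^5:\ \pi(w)\in\mathsf B,\ \|w_\perp\|_5\le\varrho\}.$$

On the part of $\mathcal N$ above $\mathsf B_0\cup\mathsf B_1$, we set $\mathcal P_\varepsilon(w)=\Phi_\varepsilon^{t(\pi(w))}(w)$, including the case $\varepsilon=0$. The diagonal linearization and the $C^2$ bound of appendix B give

$$\|(\mathcal P_0w)_\perp\|_5\le e^{-3t_-}\varrho+C\varrho^2,\qquad|\pi(\mathcal P_0w)-\mathcal P(\pi(w))|\le C\varrho .$$

For small $\varrho$, the following then holds with a fixed margin. The perpendicular part of $\mathcal P_0w$ has norm below $\varrho$, and its $\mathsf E$-coordinate lies in the interior of $\mathsf E$. The end points in property 2 are mapped beyond $-1$ and $1$.

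These margins survive small changes of $r$ and of all coefficients. By Theorem 1(b) they also hold for $\mathcal P_\varepsilon$ with small $\varepsilon$, since $U(T)$ changes neither $\pi$ nor $\|w_\perp\|_5$.

Consequently, every path that crosses $\mathcal N$ contains, for each $s$, a subpath above $\mathsf B_s$ whose image under $\mathcal P_\varepsilon$ again crosses $\mathcal N$. As usual for topological horseshoes [18], a sequence $(s_i)$ thus selects nested compact subintervals of one initial path. Any point in their intersection has its $i$th iterate above $\mathsf B_{s_i}$ for all $i$.

The corresponding solution is global and bounded. Let $T^{(i)}$ be its successive return times, and set $O=\operatorname{dist}(\pi(w),\mathcal O)/\varrho_0$. Property 3 and Theorem 1(a) give the asserted bounds. ∎
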